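\documentclass[aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Angular distributions in weak pion production off unpolarized nucleons:
Odd parity hadron terms and a complete determination of the axial multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutrino oscillation analyses depend on models of pion production, whose least
known ingredient is the axial current. The parity violating terms in the pion
angular distribution are known to vanish when all contributions to the hadronic
current are relatively real. We prove a converse of this statement and then solve
the inverse problem. Given the vector current, the unpolarized angular
distributions generically determine the modulus and phase of every transverse
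and longitudinal axial multipole, with no discrete ambiguity. No target or
recoil polarization is needed. We prove this first for a multipole series
truncated at any order. Next, we allow infinitely many unknown multipoles, of
which finitely many are complex. Finally, we remove all truncations and use
elastic unitarity instead. In the last two cases seven response functions
suffice. They follow from neutrino and antineutrino data at one energy for a
massless final lepton, and at three energies for a massive one. In the first two
cases, where no pion-nucleon phase shift is used as input, we also show that the
parity conserving responses alone do not suffice. These are uniqueness theorems
for exact data, and we make no claim about the statistics they require.
\end{abstract}

\maketitle

\section{Introduction}

Single pion production is both a signal and a background in accelerator neutrino
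experiments, and its description in nuclei starts from the amplitude on a free
nucleon~\cite{NuSTEC}. The vector part of that amplitude is related by isospin to
pion electroproduction, for which data are abundant. The axial part can be
measured directly only with weak probes. In practice it is taken from a model,
with a few form factors fitted to neutrino
data~\cite{Adler,SL,HNV,DCC,Kabirnezhad}.

The pion azimuthal distribution contains parity violating (PV) terms
proportional to $\sin\phi^*_\pi$ and $\sin2\phi^*_\pi$~\cite{SL,HNV}. Sobczyk,
Hern\'andez, Nakamura, Nieves and Sato~\cite{Sobczyk} showed that these terms come
from the interference of contributions to the hadronic current that are not
relatively real. They also found that models with similar integrated cross
sections can have different angular distributions, and suggested that the latter
could inform us about the relative phases. Microscopic angular distributions have
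since been implemented in event generators~\cite{Niewczas,NEUT}, and Watson's
theorem has been imposed on all the vector multipoles of the Ghent
model~\cite{Hooft}. To fix the phases experimentally, Graczyk and Kowal have
proposed target and recoil polarization measurements~\cite{Graczyk}. As far as we
know, it has not been established how much of the axial current is fixed by
unpolarized data.

The analogous electromagnetic question is the complete experiment problem. At a
fixed angle, electroproduction requires twelve observables, involving both target
and recoil polarization. For a truncated multipole series, Tiator \emph{et
al.}~\cite{Tiator} found sets of six observables, which still involve one of the
two polarizations, and checked them by computer at low orders. Nucleon
polarization is also required in the recent analysis of meson electroproduction
of Ref.~\cite{Leahy}, unless dynamical assumptions are added. The effect of the
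truncation itself remains under discussion~\cite{Svarc}.

The weak process has an advantage over these reactions, since the unknown axial
current interferes with a known vector one. In this work we show that this is
enough to dispense with nucleon polarization and with the truncation. Apart from
exceptional configurations, two models with the same vector current and the same
unpolarized angular distributions have the same axial multipoles, phases
included. The necessary condition for parity violation of Ref.~\cite{Sobczyk} is
thereby strengthened to a determination of the amplitudes that interfere.

Three earlier ideas enter our argument. Pais and Treiman~\cite{Pais} obtained
strong phases from azimuthal correlations in $K_{e4}$ decay.
Grushin~\cite{Grushin} used real high partial waves to fix the phases of the low
photoproduction multipoles; he took those waves from the Born terms, whereas here
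they are unknown. Itzykson and Martin~\cite{Itzykson} used the fact that unitarity
makes the absorptive partial waves decrease faster than the dispersive ones to
limit the ambiguities of spinless elastic amplitudes that are entire functions.

In Sec.~\ref{sec:current} we describe the hadronic current. In
Sec.~\ref{sec:resp} we identify the measurable responses and prove the converse
of the result of Ref.~\cite{Sobczyk}. Secs.~\ref{sec:finite} and~\ref{sec:infinite}
contain the uniqueness theorems, for finitely and infinitely many multipoles
respectively. In Sec.~\ref{sec:pc} we show that the parity conserving (PC)
responses are not enough, and in Sec.~\ref{sec:concl} we summarize. The lepton
mass is treated in Appendix~\ref{app:mass}, and the size of the exceptional sets
in Appendix~\ref{app:generic}.

\section{Brief description of the hadronic current}
\label{sec:current}

\subsection{Spin structure}

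We consider one charge channel at fixed $W_{\pi N}$ and $Q^2>0$. As in
Ref.~\cite{Sobczyk}, we work in the center of mass of the final pion-nucleon
system, with $Z^*$ along $\vec q$ and $Y^*$ normal to the lepton plane. We write
$\theta,\phi$ for the pion angles and $c=\cos\theta$. At $\phi=0$ the current is a
$2\times2$ matrix $h^\mu(\theta)$ between Pauli spinors quantized along $Z^*$. Its
components orthogonal to $q$ are
\begin{equation}
h_x=h^1,\qquad h_y=ih^2,\qquad
h_L=\frac{q^{*0}h^3-|\vec q\,^*|h^0}{\sqrt{Q^2}} .
\end{equation}
Reflection in the reaction plane acts on the spinors as $\sigma_y$. Since the
pion is a pseudoscalar, the vector parts of $h_x$ and $h_L$ anticommute with
$\sigma_y$, and the vector part of $h_y$ commutes with it. The axial parts behave
in the opposite way. Thus, defining $[z]_-=z_1\sigma_z+z_2\sigma_x$ and
$[z]_+=z_1+iz_2\sigma_y$ for $z\in\mathbb C^2$,
\begin{equation}
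h_x=[v_x]_-+[a_x]_+,\qquad h_L=[v_L]_-+[a_L]_+,\qquad h_y=[v_y]_++[a_y]_- .
\label{eq:spin}
\end{equation}
We call $v=(v_x,v_L,v_y)$ the vector current and $a=(a_x,a_L,a_y)$ the axial
current. Each consists of six complex functions of $\theta$. We use the notation
$z\cdot z'=z_1z_1'+z_2z_2'$, $z\wedge z'=z_1z_2'-z_2z_1'$ and $|z|^2=z\cdot\bar z$,
where the bar denotes complex conjugation.

\subsection{Multipoles and Watson's theorem}

The spherical components $h_{\pm1}=\mp(h_x\pm h_y)/\sqrt2$ and $h_0=h_L$ have the
expansion
\begin{equation}
(h_r)_{s's}=\sum_{\ell,J}{\cal M}^{\ell J}_{rs}\,
\langle \ell,m;\tfrac12,s'|J,r+s\rangle\,{\cal Y}_{\ell m}(\theta,0),
\qquad m=r+s-s',
\label{eq:pw}
\end{equation}
with ${\cal Y}_{\ell m}$ the spherical harmonics. We refer to the vector and axial
parts of the ${\cal M}^{\ell J}_{rs}$ as multipoles. The entries of $h_0$ have
$m=0,\pm1$. The diagonal entries of $h_{+1}$ have $m=1$, and its off-diagonal ones
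have $m=0$ and $m=2$. Hence
\begin{equation}
a_L=(f_1,\ \sin\theta\,f_2),\qquad
a_x=(\sin\theta\,f_3,\ f_4-\sin^2\theta\,f_6),\qquad
a_y=(\sin\theta\,f_5,\ f_4+\sin^2\theta\,f_6),
\label{eq:form}
\end{equation}
and $v$ has the same form. We assume throughout that the $f_k(c)$ are analytic in
a neighborhood of $[-1,1]$. The waves with $\ell\le\ell_0$ correspond to
polynomials $f_k$ of degree at most $\ell_0-m_k$, where $(m_k)=(0,1,1,0,1,2)$. For
$\ell_0\ge1$ there are $6\ell_0+1$ such axial multipoles, $4\ell_0$ of them
transverse.

Time reversal followed by a rotation of $\pi$ about $Y^*$ conjugates the Pauli
spinors and leaves the momenta in the reaction plane unchanged. Because of the
factor $i$ in $h_y$, it acts with a common sign on the three components of both
currents. There is therefore one choice of overall phase, which we adopt, for
which Watson's theorem~\cite{Watson} reads
\begin{equation}
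{\cal M}^{\ell JI}_{rs}=e^{i\delta_{\ell JI}}\times(\text{real number})
\label{eq:watson}
\end{equation}
for all multipoles of isospin $I$ below the two-pion threshold. We split the
axial current into its dispersive and absorptive parts,
\begin{equation}
a_i=X_i+iY_i,\qquad X_i,Y_i\in\mathbb R^2,\qquad i=x,L,y,
\end{equation}
and collect them in $X,Y\in\mathbb R^6$. The angular functions in
Eq.~(\ref{eq:pw}) are real, so $X$ and $Y$ are built from the real and imaginary
parts of the multipoles, respectively. In what follows $v$ is regarded as known,
including its phase.

\section{Response functions. Parity violating terms}
\label{sec:resp}

\subsection{Separation of the responses}

The unpolarized hadron tensor is proportional to
$G_{ij}=\frac12\mathrm{Tr}\,(h_ih_j^\dagger)$. The matrices $1$, $i\sigma_y$,
$\sigma_x$ and $\sigma_z$ are orthonormal for this product, so that
\begin{equation}
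G_{ij}=v_i\cdot\bar v_j+a_i\cdot\bar a_j,\qquad
G_{iy}=v_i\cdot\bar a_y+a_i\cdot\bar v_y,\qquad
G_{yy}=|v_y|^2+|a_y|^2,\qquad i,j=x,L.
\label{eq:G}
\end{equation}
The differential cross section is proportional to
$A^*+B^*\cos\phi+C^*\cos2\phi+D^*\sin\phi+E^*\sin2\phi$. For a massless final
lepton, the expressions in Appendix~C of Ref.~\cite{Sobczyk} become, up to a known
common factor,
\begin{align}
A^*&=\tfrac12(G_{xx}+G_{yy})+\varepsilon\,G_{LL}\mp\sqrt{1-\varepsilon^2}\;\re G_{xy},
\nonumber\\
B^*&=\sqrt{2\varepsilon(1+\varepsilon)}\;\re G_{xL}
\mp\sqrt{2\varepsilon(1-\varepsilon)}\;\re G_{Ly},
& C^*&=\tfrac12\varepsilon\,(G_{xx}-G_{yy}),\nonumber\\
D^*&=\sqrt{2\varepsilon(1+\varepsilon)}\;\im G_{Ly}
\pm\sqrt{2\varepsilon(1-\varepsilon)}\;\im G_{xL},
& E^*&=\varepsilon\,\im G_{xy}.
\label{eq:ABCDE}
\end{align}
Here $0<\varepsilon<1$ is the polarization parameter of the virtual boson, and the
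upper (lower) signs refer to neutrinos (antineutrinos). The six functions in
$\re G$ are the PC responses, and the three in $\im G$ are the PV ones.

Neutrinos and antineutrinos probe the same $G$ in neutral current reactions. They
also do so in charged current channels related by isospin, such as
$\nu p\to l^-p\pi^+$ and $\bar\nu n\to l^+n\pi^-$. Both beams at two energies then
give all nine responses. At a single energy, sums and differences of
Eqs.~(\ref{eq:ABCDE}) already give the seven real functions
\begin{equation}
G_{xx}+\varepsilon\,G_{LL},\qquad G_{xx}-G_{yy},\qquad \re G_{xy},\qquad\re G_{Ly},
\qquad\im G_{xy},\qquad\im G_{Ly},\qquad\im G_{xL}.
\label{eq:seven}
\end{equation}
For a massive lepton the same seven functions, with $\varepsilon=1$, are obtained
from three energies (Appendix~\ref{app:mass}). Our use of them will only require
$\varepsilon>0$.

Some restriction on $a$ is needed before uniqueness can be expected. Indeed, all
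nine responses are invariant under $a_{x,L}\to U(\theta)\,a_{x,L}$ for any unitary
$U$ with $Uv_y=v_y$. Such a transformation mixes $X$ into $Y$, and we shall see that
control of the absorptive part is what removes it.

\subsection{Conditions for the parity violating terms to vanish}

If $v$ and $a$ are real up to a common phase, then $\im G=0$ and $D^*=E^*=0$. This
is the result of Ref.~\cite{Sobczyk}. Its literal converse is false: multiplying a
real current by $e^{i\cos\theta}$ gives the multipoles different phases and leaves
$G$ unchanged. However, such cancellations need a special dispersive part.

\begin{result}\label{res:converse}
Fix one beam, one value of $\varepsilon\in(0,1)$, and an angle with
$v_x\wedge v_L\ne0$. Unless $\im v=0$ and $Y=0$ at that angle, the values of $X$
for which $D^*=E^*=0$ lie in a hyperplane of $\mathbb R^6$.
\end{result}

To see this, note that the PV responses are affine functions of $X$,
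\begin{align}
\im G_{iy}&=X_y\cdot\im v_i-X_i\cdot\im v_y+Y_i\cdot\re v_y-Y_y\cdot\re v_i,
\qquad i=x,L,\nonumber\\
\im G_{xL}&=Y_x\cdot X_L-Y_L\cdot X_x+\im(v_x\cdot\bar v_L).
\label{eq:pv}
\end{align}
It is then enough to consider the case in which $D^*$ and $E^*$ vanish for every
$X$. The linear terms of $E^*$ give $\im v_x=\im v_y=0$. Those of $D^*$ then give
$\im v_L=0$ and $Y_x=Y_L=0$. The constant terms reduce to
$Y_y\cdot v_x=Y_y\cdot v_L=0$, whence $Y_y=0$.

\section{Determination of the axial current. Finite number of multipoles}
\label{sec:finite}

We start with the usual setting of a truncated partial wave analysis. Here and
below, ``almost all'' and ``null'' refer to Lebesgue measure.

\begin{result}\label{res:trunc}
Let $\ell_0\ge1$, and let $v$ and $a$ contain only waves with $\ell\le\ell_0$. For
almost all values of their complex multipoles, $a$ is the only axial current with
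$\ell\le\ell_0$ that reproduces, together with $v$, the functions $G_{xx}$,
$G_{yy}$, $G_{xy}$, $G_{xL}$ and $G_{Ly}$.

For $\ell_0=1$ the same holds for almost all $v$ and $a$ that obey
Eq.~(\ref{eq:watson}) in a pure $I=3/2$ channel, provided
$\sin(\delta_{P_{33}}-\delta_{P_{31}})\neq0$.
\end{result}

The first statement is the relevant one above the two-pion threshold. It also
covers channels of mixed isospin below it, where a sum of two terms with unequal
phases (modulo $\pi$) is an arbitrary complex number. We are going to show that
the transverse responses leave finitely many candidates for $(a_x,a_y)$, and that
the longitudinal-transverse interference selects one of them.

\subsection{Transverse components}

The pair $(a_x,a_y)$ depends on $8\ell_0$ real parameters. By Eq.~(\ref{eq:form}),
the known functions
\begin{equation}
|a_x|^2+|a_y|^2,\qquad \re G_{xy},\qquad |a_x|^2-|a_y|^2,\qquad \im G_{xy}
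\label{eq:trans}
\end{equation}
are real polynomials in $c$ of degree at most $2\ell_0$, and the last two vanish at
$c=\pm1$. They therefore contain $8\ell_0$ real coefficients as well. Let $\Phi$ be
the polynomial map that sends $(v_x,v_y,a_x,a_y)$ to $(v_x,v_y)$ and these
coefficients. We claim that its Jacobian does not vanish at
\begin{equation}
a_x=a_y=\hat n,\qquad v_x=v_y=(1+i)\,\hat n,\qquad
\hat n=(\sin\ell_0\theta,\ \cos\ell_0\theta).
\end{equation}

Let $z=(\sin\theta\,p(c),q(c))$ with $\deg q\le\ell_0$. If $z\cdot\hat n\equiv0$, then
$q$ vanishes at the $\ell_0+1$ angles $k\pi/\ell_0$, and so $z=0$. Now take a
variation of $(a_x,a_y)$ that leaves Eq.~(\ref{eq:trans}) unchanged to first order.
From $\delta|a_i|^2=2\hat n\cdot\re\delta a_i=0$ we get $\delta a_x=iP$ and
$\delta a_y=iP'$ with $P,P'$ real. Then
\begin{equation}
\delta G_{xy}=(1+i)\,P\cdot\hat n+(1-i)\,P'\cdot\hat n=0
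\end{equation}
gives $P\cdot\hat n=P'\cdot\hat n=0$, and the variation vanishes, as claimed.

The Jacobian is a polynomial, so $\Phi$ is a local diffeomorphism almost
everywhere. By Sard's theorem its critical values form a null set, and hence so
does their preimage. For almost all transverse multipoles, the solutions with the
same data are therefore isolated. They form a compact set, because
$|a_x|^2+|a_y|^2$ is fixed, and so they are finite in number.

\subsection{Longitudinal components}
\label{sec:long}

Let ${\cal P}$ be the complex space of functions $z=(f_1,\sin\theta\,f_2)$ with
$\deg f_1\le\ell_0$ and $\deg f_2\le\ell_0-1$. It contains $a_L$ and $v_L$. For a
two-component function $e$, define the linear map $T_ez=z\cdot\bar e$ on ${\cal P}$.
Restricting it to $f_2=0$ or to $f_1=0$, we find
\begin{equation}
\mathrm{rank}\,T_e\ge\ell_0+1\quad\text{if }e_1\not\equiv0,\qquad
\mathrm{rank}\,T_e\ge\ell_0\quad\text{if }e_2\not\equiv0 .
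\label{eq:rank}
\end{equation}
If $T_{\hat n}z=0$, then $f_1$ vanishes at the $\ell_0$ zeros of $\cos\ell_0\theta$,
and $f_1$ determines $f_2$. The kernel of $T_{\hat n}$ thus has dimension at most
one. Since such a bound amounts to the nonvanishing of a minor, for almost all
transverse multipoles we have
\begin{equation}
\dim\ker T_{v_y}\le1,\qquad\dim\ker T_{a_x}\le1,\qquad a_x\wedge v_y\not\equiv0 .
\label{eq:ker}
\end{equation}

Let $a_x'=a_x+e_x$, $a_y'=a_y+e_y$ be one of the transverse candidates. It
reproduces $G_{xL}$ and $G_{Ly}$ if and only if some $a_L'\in{\cal P}$ satisfies
\begin{equation}
T_{a_x'}\,a_L'=T_{a_x}\,a_L,\qquad T_{v_y}(a_L'-a_L)=-T_{e_y}v_L .
\label{eq:lin}
\end{equation}
The pairs $(a_L,v_L)$ for which this happens form a complex subspace
${\cal C}\subset{\cal P}^2$. Suppose that ${\cal C}={\cal P}^2$.

Taking $v_L=0$, we have $a_L'-a_L\in\ker T_{v_y}$ and
$T_{e_x}a_L=-T_{a_x'}(a_L'-a_L)$. Therefore $\mathrm{rank}\,T_{e_x}\le1$. Taking
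instead $a_L=0$, we have $a_L'\in\ker T_{a_x'}$ and $T_{e_y}v_L=-T_{v_y}a_L'$.
Altogether,
\begin{equation}
\mathrm{rank}\,T_{e_x}\le1,\qquad \mathrm{rank}\,T_{e_y}\le\dim\ker T_{a_x'} .
\label{eq:ranks}
\end{equation}
For $\ell_0\ge2$, Eqs.~(\ref{eq:rank}), (\ref{eq:ker}) and (\ref{eq:ranks}) give first
$e_x=0$ and then $e_y=0$.

Each spurious candidate thus survives only on a proper subspace of ${\cal P}^2$.
Outside a finite union of such subspaces, $a_x$ and $a_y$ are determined. The known
products $a_L\cdot\bar a_x$ and $a_L\cdot\bar v_y$ then determine $a_L$, because
$a_x\wedge v_y\not\equiv0$. By Fubini's theorem, this proves
Result~\ref{res:trunc} for $\ell_0\ge2$.

\subsection{The case of $s$ and $p$ waves}

For $\ell_0=1$ the solution is explicit. We write $a_i=(\beta_i\sin\theta,\gamma)$ and
$v_i=(b_i\sin\theta,w)$ for $i=x,y$, with $\gamma=\gamma_0+\gamma_1c$ and $w=w_0+w_1c$.
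Then
\begin{equation}
|a_i|^2=|\beta_i|^2\sin^2\theta+|\gamma|^2,\qquad
G_{xy}=(\beta_x\bar b_y+b_x\bar\beta_y)\sin^2\theta+2\,\re(\gamma\bar w).
\label{eq:sp}
\end{equation}
We assume the conditions
\begin{equation}
\beta_xb_xb_y\ne0,\qquad \im(w_0\bar w_1)\ne0,\qquad \gamma_0w_1\ne\gamma_1w_0,\qquad
\im G_{xy}\not\equiv0,
\label{eq:spcond}
\end{equation}
which hold almost everywhere. They imply Eq.~(\ref{eq:ker}) and $w(\pm1)\neq0$.

At $c=\pm1$ the data give $|\gamma|$ and $\re(\gamma\bar w)$. There are at most two
values of $\gamma$ at each end, and hence at most four functions $\gamma$. For each
of them we know the moduli of $\beta_x\bar b_y$ and $b_x\bar\beta_y$, as well as
their sum. The sum is not zero, since its imaginary part is proportional to
$E^*$. The resulting triangle has at most two orientations, so there are at most
eight transverse candidates.

Suppose that ${\cal C}={\cal P}^2$ for one of them. Eqs.~(\ref{eq:rank}) and
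(\ref{eq:ranks}) give $\beta_x'=\beta_x\ne0$. This implies $\dim\ker T_{a_x'}\le1$, and
so $\beta_y'=\beta_y$. By Eq.~(\ref{eq:sp}), the polynomials $\gamma'\bar w$ and
$\gamma\bar w$ then have the same modulus and the same real part. Hence either
$\gamma'=\gamma$ or $\gamma'\bar w=\bar\gamma w$. The second option is excluded, because
by Eq.~(\ref{eq:spcond}) the linear polynomial $\bar w$ divides neither $w$ nor
$\bar\gamma$. The argument now ends as in Sec.~\ref{sec:long}. In practice, one
inserts the eight candidates in the linear system~(\ref{eq:lin}) and keeps the one
for which it is consistent.

Finally, let $v$ and $a$ obey Eq.~(\ref{eq:watson}) with $I=3/2$ and
$\sin(\delta_{P_{33}}-\delta_{P_{31}})\neq0$. Each condition in
Eq.~(\ref{eq:spcond}) is the nonvanishing of a polynomial in the real multipoles,
and none of these polynomials is identically zero. This is clear for the first
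one. For the second and third, $w_1$ and $\gamma_1$ receive both $P_{31}$ and
$P_{33}$ contributions, and so are arbitrary complex numbers. For the last one, let
$\beta_\pm=\beta_x\pm\beta_y$ and $b_\pm=b_x\pm b_y$. Then
$\im G_{xy}=\frac12\sin^2\theta\,\im(\beta_-\bar b_+-\beta_+\bar b_-)$, where $\beta_+$
is a pure $P_{33}$ multipole and $b_-$ contains a $P_{31}$ one. This is the
interference noted in Ref.~\cite{Sobczyk}. Moreover, the allowed pairs $(a_L,v_L)$
span ${\cal P}^2$ over $\mathbb C$, so a proper complex subspace contains only a null
set of them. This completes the proof of Result~\ref{res:trunc}.

\section{Determination of the axial current. Infinite number of multipoles}
\label{sec:infinite}

Exchanges in the $t$ and $u$ channels contribute to all partial waves, so the
multipole series does not terminate. By Eq.~(\ref{eq:watson}), however, the high
waves are almost real. We now exploit this fact, using only the seven responses
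of Eq.~(\ref{eq:seven}).

\subsection{Reconstruction at a fixed pion angle}

Let $\bX=(X_x,X_L)$ and $\bY=(Y_x,Y_L)$. On $\mathbb R^4$ we introduce a scalar
product, with norm $\|\cdot\|$, and a nondegenerate antisymmetric form,
\begin{equation}
\langle\xi,\xi'\rangle=\xi_x\cdot\xi'_x+\varepsilon\,\xi_L\cdot\xi'_L,\qquad
\omega(\xi,\xi')=\xi_x\cdot\xi'_L-\xi_L\cdot\xi'_x .
\end{equation}
Suppose that
\begin{equation}
v_x\wedge v_L\ne0,\qquad \re v_y\wedge\im v_y\ne0 .
\label{eq:reg}
\end{equation}
The first condition allows us to define a real-linear map
$M:\mathbb R^4\to\mathbb C^2$ by
\begin{equation}
v_i\cdot M\xi=-\xi_i\cdot\bar v_y,\qquad i=x,L .
\end{equation}
The second says that the two spin amplitudes in $v_y$ are not relatively real. It
makes $M$ injective, and hence bijective. We call its inverse $N$, and define
$g(\bY)\in\mathbb R^2$ by $g(\bY)\cdot u=\omega(\bY,Nu)$ for all $u\in\mathbb R^2$.

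We say that an angle is \emph{regular} if Eq.~(\ref{eq:reg}) holds and
$g(\bY)\ne0$. The last condition excludes only a two-dimensional subspace of
values of $\bY$. Regularity does not involve $X$, and at a given angle in $(0,\pi)$
it already holds for almost all complex $s$- and $p$-wave multipoles. By
analyticity, if one angle is regular then all but finitely many are.

\begin{lemma}\label{lem}
Fix the values of $v$ and $Y$ at a regular angle, and fix any $Y'\in\mathbb R^6$.
The set of $X\in\mathbb R^6$ for which some $a'=X'+iY'$, different from $a=X+iY$,
gives the same seven responses as $a$ is null.
\end{lemma}

To prove it, we write
\begin{equation}
a_i'-a_i=\xi_i+i\eta_i\quad(i=x,L),\qquad a_y'-a_y=u+i\zeta ,
\end{equation}
where $\eta$ and $\zeta$ are fixed and $\xi$ and $u$ are unknown. Equality of
$G_{xy}$ and $G_{Ly}$ means $u-i\zeta=M\xi+iM\eta$, that is,
\begin{equation}
\xi=Nu+\xi_0,\qquad \xi_0=-N(i\zeta+iM\eta).
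\label{eq:xi}
\end{equation}
Note that $\xi_0$ does not depend on $X$, and that $\eta=\xi_0=0$ if and only if
$Y'=Y$. Equality of $\im G_{xL}$, $G_{xx}+\varepsilon G_{LL}$ and $G_{xx}-G_{yy}$
gives, in this order,
\begin{align}
&g(\bY')\cdot u+\omega(\bY',\xi_0)+\omega(\eta,\bX)=0,\label{eq:e1}\\
&\|\xi\|^2+2\langle\bX,\xi\rangle=\|\bY\|^2-\|\bY'\|^2,\label{eq:e2}\\
&2X_y\cdot u=2X_x\cdot\xi_x+|\xi_x|^2-|u|^2+|Y_x'|^2-|Y_x|^2-|Y_y'|^2+|Y_y|^2 .
\label{eq:e3}
\end{align}
The key point is that $X_y$ appears only on the left of Eq.~(\ref{eq:e3}). There
are three cases.
\begin{enumerate}
\item $g(\bY')=0$. Since $g(\bY)\ne0$, we have $\eta\ne0$, and Eq.~(\ref{eq:e1})
confines $\bX$ to a hyperplane.
\item $g(\bY')\ne0$ and $u=0$. Then $\xi=\xi_0$, and $a'\ne a$ requires $\eta\neq0$ or
$\xi_0\ne0$. Accordingly, Eq.~(\ref{eq:e1}) or Eq.~(\ref{eq:e2}) confines $\bX$ to a
hyperplane.
\item $g(\bY')\ne0$ and $u\ne0$. Eq.~(\ref{eq:e1}) puts $u$ on a line. On that line
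Eq.~(\ref{eq:e2}) is a quadratic equation with positive leading coefficient. For
each $\bX$ there are thus at most two values of $u$, and for each of them
Eq.~(\ref{eq:e3}) confines $X_y$ to a line.
\end{enumerate}
Each case gives a null set, which proves the lemma.

For $Y'=Y$ the exceptional set can be written down. Let $\hat u$ be $g(\bY)$ rotated
by $90^\circ$, and $\hat\xi=N\hat u$. Eq.~(\ref{eq:e1}) gives $u=t\hat u$. For $t\ne0$,
eliminating $t$ between Eqs.~(\ref{eq:e2}) and (\ref{eq:e3}) yields
\begin{equation}
\Lambda\equiv\|\hat\xi\|^2\,(X_y\cdot\hat u-X_x\cdot\hat\xi_x)
-(|\hat u|^2-|\hat\xi_x|^2)\,\langle\bX,\hat\xi\rangle=0 .
\label{eq:Lambda}
\end{equation}
Thus $Y$ and the data determine $X$ wherever the nonzero linear form $\Lambda(X)$
does not vanish.

To combine different angles we need three standard facts about semialgebraic
sets, which are the sets described by the signs of finitely many
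polynomials~\cite{BCR}. A projection of such a set is semialgebraic, and its
dimension is not larger. If a semialgebraic subset of
$\mathbb R^p\times\mathbb R^q$ has fibers of dimension at most $d$ over
$\mathbb R^p$, then its dimension is at most $p+d$. Finally, a semialgebraic subset
of $\mathbb R^q$ is null if and only if its dimension is less than $q$.

\subsection{Finite number of complex multipoles}

We first assume that the axial multipoles above some $\ell_0$ are real. This is
the case for a real background plus $s$-channel resonances, and for any scheme
that unitarizes finitely many waves. The real multipoles are unknown and may be
infinite in number. The phases of the low waves are also unknown, so inelasticity
in those waves is allowed.

\begin{result}\label{res:abs}
Let the multipoles of $a$ with $\ell>\ell_0\geq1$ be real, and let
$\theta_1,\dots,\theta_n$ be $n=7\ell_0+2$ distinct regular angles. There is a null
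set ${\cal N}\subset\mathbb R^{6n}$, depending only on $v$, $Y$, $\varepsilon$ and the
angles, such that the following holds whenever
$(X(\theta_1),\dots,X(\theta_n))\notin{\cal N}$.

If $a'$ has real multipoles for $\ell>\ell_0$ and gives the same seven responses as
$a$ at these angles, then $Y'\equiv Y$ and $X'(\theta_j)=X(\theta_j)$ for all $j$. If
it gives the same seven responses at every angle, then $a'=a$.
\end{result}

The admissible functions $Y'$ form a real vector space of dimension $6\ell_0+1$.
Consider the semialgebraic set ${\cal S}$ of all $(Y',Z_1,\dots,Z_n)$, with
$Y'\not\equiv Y$ and $Z_j\in\mathbb R^6$, such that for every $j$ the responses of
$Z_j+iY(\theta_j)$ are reproduced by an amplitude with imaginary part
$Y'(\theta_j)$.

For fixed $Y'$, one of the polynomials $f_k$ of $Y'-Y$ is nonzero. Hence $Y'$ and
$Y$ agree at no more than $\ell_0$ angles in $(0,\pi)$, and they differ at
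$6\ell_0+2$ or more of the $\theta_j$.\footnote{The angles $0$ and $\pi$ are never
regular, because the first component of $v_y$ vanishes there.} At each of these,
Lemma~\ref{lem} restricts $Z_j$ to a set of dimension at most five. Therefore
\begin{equation}
\dim{\cal S}\le(6\ell_0+1)+6n-(6\ell_0+2)=6n-1 .
\end{equation}
We take for ${\cal N}$ the projection of ${\cal S}$ on $\mathbb R^{6n}$, together with
the hyperplanes $\Lambda(\theta_j)=0$. This set is null, and outside it $Y'\equiv Y$
and $X'(\theta_j)=X(\theta_j)$.

Moreover, $\Lambda(\theta)$ is a ratio of analytic functions and
$\Lambda(\theta_1)\ne0$, so it has finitely many zeros. If the responses agree
everywhere, then $X'=X$ except at finitely many angles, and by continuity at all
of them. This proves Result~\ref{res:abs}.

The proof also gives a procedure. For a trial $Y'$, five of the responses are
linear in $X'$, one more selects at most two points, and the seventh is a condition
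on $Y'$. The nonlinear problem thus has only $6\ell_0+1$ unknowns, however many real
waves are present. The number seven cannot be lowered in the first part of
Result~\ref{res:abs}, since six responses at $n$ angles provide $6n$ numbers for
$6n+6\ell_0+1$ unknowns. In Appendix~\ref{app:generic} we show that almost every
real change of a suitable finite set of high multipoles takes any current out of
${\cal N}$.

\subsection{Fully unitary amplitudes}

We now remove the last truncation and work below the two-pion threshold. The
$\pi N$ amplitude is analytic in an ellipse in $\cos\theta$~\cite{Lehmann}, so its
phase shifts can be chosen with $\delta_{\ell JI}=O(e^{-\tau\ell})$ for some $\tau>0$.
We fix $\rho>0$ and denote by ${\cal U}$ the real vector space of axial currents
whose isospin multipoles obey Eq.~(\ref{eq:watson}) and are $O(e^{-\rho\ell})$.

The function ${\cal Y}_{\ell m}(\theta,0)$ is a trigonometric polynomial of degree
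$\ell$, bounded by $\sqrt{2\ell+1}\,e^{\ell|\im\theta|}$. For $a\in{\cal U}$, it follows
that $X$ is analytic for $|\im\theta|<\rho$, while $Y$ is analytic in the wider strip
\begin{equation}
\Sigma=\{\,|\im\theta|<\rho+\tau\,\}.
\end{equation}
Let $\mathbb F_0$ be the field of quotients of functions analytic in $\Sigma$ and
real on the real axis. Let $\mathbb F$ be obtained by adjoining to it the twelve
components of $\re v$ and $\im v$. We call $a\in{\cal U}$ \emph{nondegenerate} if it
has a regular angle and the six components of $X$ are algebraically independent
over $\mathbb F$. The latter means that they satisfy no nontrivial polynomial
identity with coefficients in $\mathbb F$.

\begin{result}\label{res:unit}
A nondegenerate $a\in{\cal U}$ is the only current in ${\cal U}$ with its seven
response functions. Furthermore, there is a fixed $F\in{\cal U}$ such that, for every
$a\in{\cal U}$ with a regular angle, $a+tF$ is nondegenerate for all but at most seven
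real values of $t$.
\end{result}

The second statement shows that nondegeneracy is generic, and is proved in
Appendix~\ref{app:generic}. For the first, let $p=(v,Y,Y')$, and let ${\cal B}$ be the
set of $(p,X)$ such that $(v,Y)$ is regular and $X$ lies in the exceptional set of
Lemma~\ref{lem}. This set is semialgebraic, so it is described by the signs of
finitely many real polynomials $P_k(p,X)$.

At each point of ${\cal B}$ there is some $k$ for which $P_k(p,X)=0$ while
$P_k(p,\cdot)$ is not the zero polynomial. Otherwise all the signs would be
constant near $X$ at fixed $p$, and the exceptional set would contain an open ball,
contrary to the lemma.

Now suppose that $a'\in{\cal U}$ has the same responses as $a$ and that $a'\ne a$.
The two currents differ on an interval, so $(p(\theta),X(\theta))\in{\cal B}$ for
infinitely many angles. One index $k$ serves for infinitely many of them. The
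analytic function $P_k(p(\theta),X(\theta))$ then vanishes identically. Since $Y$ and
$Y'$ are both analytic in $\Sigma$, this is a nontrivial polynomial identity for $X$
with coefficients in $\mathbb F$, which contradicts nondegeneracy. Hence $a'=a$.

\section{Ambiguities left by the parity conserving responses}
\label{sec:pc}

Results~\ref{res:trunc} and~\ref{res:abs} determine the strong phases without
assuming them. We now show that the PV terms are indispensable for this.

\begin{result}\label{res:pc}
(i) In the setting of the first part of Result~\ref{res:trunc}, for every $v$ and
almost every $a$ there is an $a'\ne a$ with $\ell\le\ell_0$ and the same six PC
responses.

(ii) Suppose that $\re v_y$ has no zeros, and that $X_x$ and $X_L$ are not both
parallel to it at all angles. Then there is an $a'\ne a$ with the same absorptive
part and the same six PC responses.
\end{result}

For (i), we count the coefficients of $\re G$. The polynomials $G_{xx}+G_{yy}$,
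$G_{LL}$ and $\re G_{xy}$ have $2\ell_0+1$ each. The difference $G_{xx}-G_{yy}$ has
$2\ell_0-1$, and $\re G_{xL}$ and $\re G_{Ly}$ have $2\ell_0$ each. The total,
$12\ell_0+2$, is exactly the number of real unknowns.

The map $a\mapsto\re G$ is proper, because $\mathrm{Tr}\,G$ bounds $a$. It is not
onto, because $G_{LL}\ge0$. Its degree is therefore zero~\cite{BottTu}, and every
regular value has an even number of preimages. If the Jacobian is not identically
zero, then almost every $a$ is mapped to a regular value, as in
Sec.~\ref{sec:finite}, and so has a partner. If it is identically zero, the constant
rank theorem gives a continuum of partners for almost every $a$.

For (ii), let $R(\theta)$ be the reflection of $\mathbb R^2$ that fixes $\re v_y$, and
set
\begin{equation}
X_x'=RX_x,\qquad X_L'=RX_L,\qquad X_y'=X_y,\qquad Y'=Y .
\end{equation}
The vectors $X_x$ and $X_L$ enter $\re G$ only through $X_i\cdot X_j$ and
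$X_i\cdot\re v_y$, which are unchanged. The off-diagonal entries of $R$ are
$\sin\theta$ times analytic functions of $c$, and its diagonal entries are analytic
in $c$, with $R_{22}-1$ divisible by $\sin^2\theta$. Hence $a'$ again has the
form~(\ref{eq:form}). Only the PV responses of Eq.~(\ref{eq:pv}) can distinguish
it from $a$.\footnote{The current $a'$ need not obey Eq.~(\ref{eq:watson}). We do not
claim that the PV terms are necessary when all the phase shifts are imposed.}

The argument for (i) also shows that the set ${\cal N}$ of Result~\ref{res:abs} cannot
be omitted. With $s$ and $p$ waves only, the seven responses contain fourteen
coefficients for fourteen real unknowns, and a second solution generically
exists. When the higher waves are small one should therefore use the larger set
of responses of Result~\ref{res:trunc}.

\section{Summary and conclusions}
\label{sec:concl}

It was shown in Ref.~\cite{Sobczyk} that parity violation in the pion angular
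distribution requires relative phases in the hadronic current. We have proved
that such phases also produce parity violation, unless the dispersive part lies
in a hyperplane. We have then shown that, given the vector current, the
unpolarized distributions generically fix the moduli and phases of all the
transverse and longitudinal axial multipoles.

This holds for a series truncated at any order, with an explicit solution for $s$
and $p$ waves. It also holds for an infinite series with finitely many complex
terms, and for a fully unitary amplitude with no truncation. In the last two cases
seven responses are enough, and for massless leptons no separation of longitudinal
and transverse cross sections is needed. When the phases are not assumed, the PC
responses leave ambiguities that the PV ones remove.

The limits of these results should be stated clearly. The vector current, with its
phase, is an input. The divergence of the axial current, which drops out for
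massless leptons, is not determined. The theorems admit exceptional currents, and
we have not checked whether any particular published model avoids them. In
particular, a dispersive part that is rational in $\cos\theta$ is not nondegenerate,
so tree-level models fall under Result~\ref{res:abs} and not under
Result~\ref{res:unit}. We have also assumed exact data on free nucleons, and have
not studied the propagation of errors or nuclear effects. Polarization
observables~\cite{Graczyk} may well improve the precision of an actual analysis,
although for generic currents they are not needed for uniqueness.

\appendix

\section{Separation of the responses for a massive final lepton}
\label{app:mass}

Using $k'=k-q$, the lepton tensor for a final lepton of mass $m_l$ is
\begin{equation}
L^{\mu\nu}=2k^\mu k^\nu-k^\mu q^\nu-q^\mu k^\nu-\tfrac12(Q^2+m_l^2)\,g^{\mu\nu}
\mp i\epsilon^{\mu\nu\alpha\beta}q_\alpha k_\beta .
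\end{equation}
We expand $k=k_L\epsilon_L+k_x\epsilon_x+k_t\,q/\sqrt{Q^2}$, where
$\epsilon_L=(|\vec q\,^*|,0,0,q^{*0})/\sqrt{Q^2}$ and $\epsilon_x$ is the unit vector
along $X^*$. The mass shell conditions give $k_t=(Q^2+m_l^2)/(2\sqrt{Q^2})$ and
$k_x^2=k_L^2-k_t^2$. At fixed $W_{\pi N}$ and $Q^2$, the beam energy enters only through
$k_L$, which is an increasing affine function of it.

The antisymmetric part of $L^{\mu\nu}$ is orthogonal to $q$ and does not contain
$k_t$. As in the massless case, the neutrino-antineutrino differences of $A^*$, $B^*$
and $D^*$ are then proportional to $k_L\,\re G_{xy}$, $k_x\,\re G_{Ly}$ and
$k_x\,\im G_{xL}$.

In the symmetric part, the only term of second degree in $(k_L,k_x)$ comes from
$2k^\mu k^\nu$. It contributes $\mathrm{Tr}\,(HH^\dagger)$, with
$H=k_Lh_L+k_x(\cos\phi\,h_x+i\sin\phi\,h_y)$. Up to a known factor, the
neutrino-antineutrino averages are thus
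\begin{align}
A^*&=k_L^2\,(G_{xx}+G_{yy}+2G_{LL})+\alpha_1k_L+\alpha_2,&
C^*&=k_x^2\,(G_{xx}-G_{yy}),\nonumber\\
D^*&=k_x\,(4k_L\,\im G_{Ly}+\alpha_3),& E^*&=2k_x^2\,\im G_{xy},
\end{align}
where the $\alpha_i$ do not depend on the beam energy. Three energies therefore give
all the functions in Eq.~(\ref{eq:seven}) with $\varepsilon=1$, and
Results~\ref{res:abs} and~\ref{res:unit} hold for any lepton mass.

\section{Size of the exceptional sets}
\label{app:generic}

\subsection{Real changes of the high multipoles}

We show that, for $\ell_1$ large enough, the linear map from the real multipoles
with $\ell_0<\ell\le\ell_1$ to $(X(\theta_1),\dots,X(\theta_n))\in\mathbb R^{6n}$ is onto.
The six $f_k$ are expanded independently in the polynomials orthogonal with weight
$(1-c^2)^{m_k}$. If the map were not onto for any $\ell_1$, then for some $k$ a nonzero
measure $\sum_j\mu_j\,\delta(c-\cos\theta_j)$ would annihilate all but finitely many of
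these polynomials. It would then agree on every polynomial with a continuous
density, which is impossible by the Weierstrass approximation theorem.

Changing these multipoles does not affect $Y$ or ${\cal N}$. Hence, starting from any
current with regular angles, almost every such change, however small, gives a
current to which Result~\ref{res:abs} applies.

\subsection{Construction of the current $F$}

We choose eighteen distinct numbers $c_j$ between $\cosh\rho$ and $\cosh(\rho+\tau)$,
and set $\lambda_j=\ln(c_j-\cos\theta)$. These functions are algebraically
independent over $\mathbb F_0$. Indeed, a loop around
$\theta=i\,\mathrm{arccosh}\,c_j$, which lies in $\Sigma$, adds $2\pi i$ to $\lambda_j$
and changes neither the other logarithms nor the elements of $\mathbb F_0$. A
polynomial identity for the $\lambda_j$ would then hold on the whole lattice
$\lambda+2\pi i\,\mathbb Z^{18}$, and so would be trivial.

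The transcendence degree of $\mathbb F$ over $\mathbb F_0$ is at most twelve. Some six
of the $\lambda_j$ are therefore algebraically independent over $\mathbb F$. We use
them as $f_1,\dots,f_6$ in Eq.~(\ref{eq:form}). This defines a real current $F_0$ whose
six components are algebraically independent over $\mathbb F$. Its multipoles are
$O(e^{-\rho\ell})$, because the $f_k$ are analytic in a strip wider than
$|\im\theta|\le\rho$.

Let $F\in{\cal U}$ be obtained by multiplying each multipole of $F_0$ by the $I=3/2$
phase $e^{i\delta_{\ell JI}}$. The multipoles of $F-F_0$ are $O(e^{-(\rho+\tau)\ell})$,
so the components of $\re F-F_0$ belong to $\mathbb F$. The dispersive part of $a+tF$
thus equals $X+tF_0$, up to elements of $\mathbb F$.

Let $\mathbb K$ be the field generated over $\mathbb F$ by the components of $X$ and
$F_0$. In characteristic zero, elements of $\mathbb K$ are algebraically independent
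over $\mathbb F$ if and only if their differentials in $\Omega_{\mathbb K/\mathbb F}$
are linearly independent over $\mathbb K$ (Theorem~16.14 of Ref.~\cite{Eisenbud}). The
exterior product
\begin{equation}
\bigwedge_{k=1}^{6}\,\big(dX_k+t\,dF_{0,k}\big)
\end{equation}
is a polynomial of degree six in $t$, with nonzero leading coefficient
$\bigwedge_kdF_{0,k}$. It vanishes for at most six values of $t$. Finally, at a regular
angle of $a$, the vector $g$ of $a+tF$ is affine in $t$ and nonzero at $t=0$, so it
vanishes for at most one more value. This completes the proof of
Result~\ref{res:unit}.

\end{document}
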